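\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,shuffle}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\CS}{\mathcal S}
\newcommand{\sha}{\shuffle}
\newcommand{\eqs}{\overset{\shuffle}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Gangl's theorem in weight 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangl showed, confirming a conjecture of Goncharov, that the iterated integral $I_{3,1}(V(x,y),z)$, with $V(x,y)$ the five term relation, is modulo products a combination of 122 tetralogarithms. We give a short proof by hand, which needs at most 119. After passing to divisors in $z$, the formula for the second difference of a cube shows that the obstruction changes sign under a permutation of order three. It therefore vanishes.
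\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Weight 4 is the first weight in which multiple polylogarithms cannot all be reduced to classical ones. For the function $I_{3,1}(w,z)$ the failure is measured by $\{w\}_2\wedge\{z\}_2$ in the exterior square of the Bloch group. A conjecture of Goncharov \cite[\S1.12]{Gon}, in the form given to it by Dan \cite{Dan}, accordingly predicts that $I_{3,1}$ does reduce to $\Li_4$ when a five term relation is put in its first argument.

Gangl \cite[Theorem 17]{Gangl} proved this by exhibiting 122 $\Li_4$-terms, found and checked by computer. Goncharov and Rudenko \cite{GR} gave another proof. It establishes a relation $\mathbf Q_4$ on seven points, with 21 terms of depth two, and then combines degenerations of that relation. This route was refined by Matveiakin and Rudenko \cite[\S4.3]{MR} and by Charlton \cite[\S4]{Charlton}.

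The work closest to ours is an earlier paper of Rudenko \cite{Rud} on $\Li_4$-equations in one variable. He attaches to $\Li_4(f)$ a tensor $J[f]$ built from the divisors of $f$ and $1-f$, and he determines the cokernel of $J$. His hardest step is a five term identity in that cokernel, which amounts to Corollary~\ref{vanish} below. It is proved by filtering the tensors and evaluating $J$ on $\Sigma_4$-symmetrised sums of four families of quadratic functions \cite[Lemma 4.5]{Rud}.

\subsection{Our results}
We prove Gangl's theorem for every version of the five term relation. For his version $V_0(x,y)$ we obtain an explicit reduction with at most 119 terms (Theorem~\ref{main}). The proof has two steps.

First, an identity between symbols can be tested on divisors in $z$ and at $z=\infty$. This turns the conjecture into a question about commutative cubic polynomials. It also supplies the terms independent of $z$, which an identity ``up to a constant'' would leave as an unknown weight~4 function of $x$ and $y$.

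Second, for five points $0,\infty,a,b,c$ the resulting obstruction is symmetric in $a,b$ and antisymmetric in $b,c$, and so it is zero. Both symmetries come from
\begin{equation}\label{cube}
6v^2u=(u+v)^3+(u-v)^3-2u^3
\end{equation}
and one variant of it. This takes the place of the computer calculation in \cite{Gangl}, of $\mathbf Q_4$ and its degenerations, and of the filtration and the symmetrised sums in \cite{Rud}. The only theorem we quote is Ree's description of shuffle products.

Several ingredients are already in \cite{Rud}: the map $J$, the tame symbol identity \eqref{tame}, the two term relations in the cokernel of $J$, and the auxiliary points, involutions and quadratic functions of \S\ref{five} (see Lemmas 3.3, 4.3 and 4.4 there and the text following the last). Proposition~\ref{test} is a form of a standard fibration argument, cf.\ \cite[\S3.1]{MR}, and the proofs via $\mathbf Q_4$ also finish by playing symmetries against each other. Our contribution is the short argument of \S\ref{five} and the deduction from it of the full three-variable identity, with its number of terms.

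\smallskip
{\bf Structure of the paper.} In \S2 we pass from symbols to divisors. In \S3 we treat the two term relations and then the five term relation, and we count the terms. The appendix writes them out.

\smallskip
{\bf Conventions.} Throughout, $k$ is a field of characteristic zero and $z$ is an indeterminate; the conjecture concerns $k=\Q(x,y)$. Multiplicative groups are tensored with $\Q$. Functions are extended linearly to formal sums $\sum c_j[f_j]$. As in \cite{Gangl}, we work with the symbol $\CS$, we write $\eqs$ for equality modulo shuffle products, and we denote $f_1\otimes\dots\otimes f_n$ by $(f_1,\dots,f_n)$. We abbreviate $\bar f=1-1/f$.

\section{From symbols to divisors}

\subsection{The two symbols}
We have $\CS(\Li_4(f))=-(1-f,f,f,f)$, which is read as zero for $f=0,1,\infty$. In particular $\CS(\Li_4(1/f))\eqs-\CS(\Li_4(f))$.

Let $w\in k\setminus\{0,1\}$, and let $I_{m,1}(w,z)=I(0;w,0,\dots,0,z;1)$ be the iterated integral with $m-1$ zeros between $w$ and $z$. The usual recursion for the symbol gives
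\begin{gather*}
\CS(I_{1,1})=(\bar z,1-\tfrac zw)+(\bar w,\tfrac{z-1}{z-w}),\\
\CS(I_{m+1,1})=\CS(I_{m,1})\otimes\tfrac zw+\bar w\otimes(\tfrac1w)^{\otimes m}\otimes\bar z .
\end{gather*}
Hence
\begin{equation}\label{symbol}
\begin{split}
\CS\big(I_{3,1}(w,z)\big)={}&(\bar z,1-\tfrac zw,\tfrac zw,\tfrac zw)+(\bar w,\tfrac{z-1}{z-w},\tfrac zw,\tfrac zw)\\
&+(\bar w,\tfrac1w,\bar z,\tfrac zw)+(\bar w,\tfrac1w,\tfrac1w,\bar z).
\end{split}
\end{equation}
This is the nine term expression of \cite{Gangl} with its terms collected.

Let $U\subset k(z)^\times$ be the span of $k^\times$ and of the $z-p$ for $p\in k$. Call $f\in k(z)\setminus\{0,1\}$ \emph{split} if all zeros and poles of $f$ and $1-f$ lie in $\PP^1(k)$, and then put $\{f\}=f\wedge(1-f)\in\bigwedge^2U$. Call a tensor in $U^{\otimes4}$ \emph{integrable} if it vanishes whenever two adjacent slots are projected to the quotient of $\bigwedge^2U$ by all the $\{f\}$.

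For split $f$ the symbol of $\Li_4(f)$ is clearly integrable. So is \eqref{symbol}: for the three pairs of adjacent slots, the only contributions which are not visibly zero or $\pm\{f\}$ are, respectively,
\begin{gather*}
\bar z\wedge(1-\tfrac zw)+\bar w\wedge\tfrac{z-1}{z-w}=\{\bar z/\bar w\}+\{\tfrac1z\}-\{\tfrac1w\},\\
\tfrac{z-1}{z-w}\wedge\tfrac zw+\tfrac1w\wedge\bar z=\{\tfrac1z\}-\{\tfrac wz\},
\qquad
\bar z\wedge\tfrac zw+\tfrac1w\wedge\bar z=\{\tfrac1z\}.
\end{gather*}

\subsection{A vanishing criterion}
Let $W$ be the $\Q$-vector space of divisors of degree zero on $\PP^1(k)$. It has the basis $\ell_p=(p)-(\infty)$, $p\in k$. The leading coefficient in $z$ and the divisor give an isomorphism $(\lc,\dv)\colon U\to k^\times\oplus W$. We apply $\lc$ and $\dv$ to tensors slot by slot.

\begin{prop}\label{test}
If $\sigma\in U^{\otimes4}$ is integrable, $\lc\sigma\eqs0$ and $\dv\sigma\eqs0$, then $\sigma\eqs0$.
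\end{prop}

\begin{proof}
We use Ree's theorem \cite{Ree}: for a finite-dimensional $\Q$-vector space $N$, an element of $N^{\otimes n}$ is a combination of shuffle products of tensors of positive degree if and only if it is annihilated by all Lie polynomials of degree $n$ in the tensor algebra of $N^*$.

Choose a finite set $P\subset k$ and a finite-dimensional subspace $N_0\subset k^\times$ containing the non-zero differences of elements of $P$, such that $\sigma\in N^{\otimes4}$ for $N=N_0\oplus\langle z-p:p\in P\rangle$. Then $N^*$ is spanned by the forms $\xi\in N_0^*$ (applied to the leading coefficient) and the forms $\eta_p=\ord_p$, $p\in P$.

The tame symbol $\tau_p(f\wedge g)=(f^{\ord_pg}g^{-\ord_pf})(p)\in k^\times$ kills every $\{f\}$. Evaluating on a basis of $N$ shows that, as bilinear forms,
\begin{equation}\label{tame}
\xi\circ\tau_p=[\xi,\eta_p]+\sum_{q\in P\setminus\{p\}}\xi(p-q)\,[\eta_q,\eta_p].
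\end{equation}
Being integrable, $\sigma$ is annihilated by the two-sided ideal generated by these elements. Modulo that ideal, bracketing with any $\xi$ preserves the Lie algebra generated by the $\eta_p$. So a Lie monomial of degree 4 either involves only $\xi$'s or is congruent to a Lie polynomial in the $\eta_p$ alone. It annihilates $\sigma$ in the first case because $\lc\sigma\eqs0$, and in the second because $\dv\sigma\eqs0$.
\end{proof}

\subsection{Cubic forms}
For a cubic $C\in\mathrm{Sym}^3W$ and a divisor $E\in W$ we define a class $C\,dE$ in $W^{\otimes4}$ modulo shuffle products, bilinearly in $C$ and $E$, by
$$D_1D_2D_3\,dE=-\tfrac16\,E\otimes(D_1\sha D_2\sha D_3).$$
The notation reflects the rules
\begin{equation}\label{exact}
D^3\,dD=0,\qquad D^3\,dE+3D^2E\,dD=0,
\end{equation}
whose left hand sides are multiples of $D\sha D\sha D\sha D$ and $D\sha D\sha D\sha E$. For split $f$ and for $a\in k^\times$ we put
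$$J[f]=(\dv f)^3\,d\dv(1-f),\qquad v=\ell_0,\qquad M_a=6v^2(\ell_a-v).$$

\begin{prop}\label{transfer}
Let $w_i\in k\setminus\{0,1\}$, and let $T=\sum c_j[f_j]$ be a combination of split functions such that $J(T)=M_1\,d\big(\sum n_i\ell_{w_i}\big)$. Then, with $T(\infty)=\sum c_j[f_j(\infty)]$,
$$2\sum n_i\,\CS\big(I_{3,1}(w_i,z)\big)\eqs\CS\big(\Li_4(T-T(\infty))\big).$$
\end{prop}

\begin{proof}
We apply Proposition~\ref{test} to the difference of the two sides.

The map $\dv$ sends the right hand side to $J(T)$. It kills the last three terms of \eqref{symbol}. With $m=\ell_1-v$, it sends the first to
$$m\otimes\ell_w\otimes v\otimes v=m\sha(\ell_w\otimes v\otimes v)-\tfrac12\,\ell_w\otimes(m\sha v\sha v),$$
whose class is $\frac12M_1\,d\ell_w$. So the two sides agree under $\dv$.

The map $\lc$ kills \eqref{symbol}, as each term has an entry $\bar z$ or $\frac{z-1}{z-w}$. Modulo products it sends $\CS(\Li_4(f))$ to $\CS(\Li_4(f(\infty)))$. This is clear if $f(\infty)\ne0,1,\infty$, and in those three cases we have $\lc(1-f)=1$, $\lc f=1$ and $\lc(1-f)=-\lc f$, respectively. So both sides vanish under $\lc$.
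\end{proof}

From now on $\equiv$ denotes congruence modulo the span of the $J[f]$. We need only one source of such congruences. Let $\phi\in k(z)$ have degree 1 or 2, with zeros and poles in $\PP^1(k)$, and let $E=\sum n_p(p)\in W$. We put
$$\langle\phi,E\rangle=\frac1{\deg\phi}\sum_{p:\ \phi(p)\neq0,\infty}n_p\Big[\frac{\phi}{\phi(p)}\Big].$$

\begin{prop}\label{fibre}
Suppose that $\deg\phi=1$, or that $\deg\phi=2$ and $E$ is invariant under the covering involution of $\phi$. Then $J\langle\phi,E\rangle=(\dv\phi)^3\,dE$.
\end{prop}

\begin{proof}
Let $E_p=\phi^*(\phi(p))-\phi^*(\infty)\in W$. The hypothesis gives $\sum n_pE_p=(\deg\phi)E$. If $\phi(p)\ne0,\infty$, then $J[\phi/\phi(p)]=(\dv\phi)^3\,dE_p$. Otherwise $E_p$ is $\dv\phi$ or $0$, and $(\dv\phi)^3\,dE_p=0$.
\end{proof}

\section{Functional equations for $I_{3,1}$}

\subsection{Two term relations}
For $a\in k^\times$ the three involutions of $\PP^1$ which permute $0,a,\infty$ are
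$$\iota_1(p)=\frac{a^2}p,\qquad\iota_2(p)=a-p,\qquad\iota_3(p)=\frac{ap}{p-a}.$$

\begin{prop}\label{two}
If $E\in W$ is invariant under some $\iota_i$, then $M_a\,dE\equiv0$.
\end{prop}

\begin{proof}
With $\ell=\ell_a$ we have
\begin{equation}\label{three}
\begin{aligned}
M_a&=-(2\ell-v)^3+4\ell^3+4(\ell-v)^3-3v^3\\
&=(\ell+v)^3-2\ell^3+(\ell-v)^3-6v^3\\
&=(\ell-2v)^3+\ell^3-2(\ell-v)^3.
\end{aligned}
\end{equation}
The leading cubes belong to the functions $(z-a)^2/z$, $z(z-a)$ and $(z-a)/z^2$, whose covering involutions are $\iota_1$, $\iota_2$ and $\iota_3$. The other cubes belong to the functions $z-a$, $(z-a)/z$ and $z$ of degree~1. Now apply Proposition~\ref{fibre} to each term of the $i$-th line.
\end{proof}

We write $B_a^i(E)$ for the combination produced by this proof, so that $J(B^i_a(E))=M_a\,dE$. We also note that, by \eqref{exact},
\begin{equation}\label{Mv}
M_1\,dv=-2v^3\,d\ell_1=-2J[z].
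\end{equation}
Taking $a=1$ and $E=\ell_w+\ell_{1/w}-v$ or $E=\ell_w+\ell_{1-w}$, and applying Proposition~\ref{transfer}, we recover the two term reductions of Zagier and Gangl \cite[\S4.1]{Gangl}.

\begin{cor}\label{zagier}
The symbols of $I_{3,1}([w]+[1/w],z)$ and $I_{3,1}([w]+[1-w],z)$ are, modulo products, combinations of $\Li_4$-symbols.
\end{cor}

\subsection{Five points}\label{five}
Let $a,b,c\in k^\times$ be distinct. The double transpositions of $0,\infty,a,b$ are realised by a Klein four-group $G_{ab}$ of M\"obius transformations. The orbit of $c$ under $G_{ab}$ consists of
$$c,\qquad q_c=\frac{ab}c,\qquad p_{ab}=a\,\frac{c-b}{c-a},\qquad p_{ba}=b\,\frac{c-a}{c-b}.$$
Thus the divisor
$$\rho_c=(c)+(q_c)+(p_{ab})+(p_{ba})-(0)-(\infty)-(a)-(b)$$
is $G_{ab}$-invariant and symmetric in $a,b$. We use the same notation with the letters $a,b,c$ permuted.

\begin{prop}\label{signs}
We have $M_a\,d\rho_c\equiv M_b\,d\rho_c$ and $M_a\,d\rho_c\equiv-M_a\,d\rho_b$.
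\end{prop}

\begin{proof}
Let $g=\frac{z-b}{z-a}$ and $u=\dv g$. Then $M_b-M_a=6v^2u$, and the three cubes in \eqref{cube} belong to $zg$, $g/z$ and $g$. The covering involutions of $zg$ and $g/z$ act as $(0\,b)(a\,\infty)$ and $(b\,\infty)(0\,a)$, so they lie in $G_{ab}$. By Proposition~\ref{fibre},
$$A_{ab}=\langle zg,\rho_c\rangle+\langle g/z,\rho_c\rangle-2\langle g,\rho_c\rangle
\quad\text{satisfies}\quad J(A_{ab})=(M_b-M_a)\,d\rho_c .$$

For the second claim, $\rho_b+\rho_c$ is the sum of the three divisors
\begin{align*}
D_1&=(q_b)+(q_c)-(0)-(\infty),\\
D_2&=(p_{ba})+(p_{ca})-(0)-(a),\\
D_3&=(p_{ab})+(p_{ac})-(a)-(\infty).
\end{align*}
Each $D_i$ is invariant under $\iota_i$, because
$$q_bq_c=a^2,\qquad p_{ba}+p_{ca}=a,\qquad \frac1{p_{ab}}+\frac1{p_{ac}}=\frac1a .$$
So $B_a=\sum_iB_a^i(D_i)$ satisfies $J(B_a)=M_a\,d(\rho_b+\rho_c)$.
\end{proof}

\begin{cor}\label{vanish}
We have $M_a\,d\rho_c\equiv0$. Explicitly, $2M_a\,d\rho_c=J(H)$ for
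$$H=(B_b-A_{ab})-(B_c-A_{bc})+(B_a-A_{ca}).$$
\end{cor}

\begin{proof}
We have $J(B_b-A_{ab})=M_a\,d\rho_c+M_b\,d\rho_a$. Take the alternating sum of this identity and its two images under $a\mapsto b\mapsto c\mapsto a$.
\end{proof}

\subsection{Goncharov's conjecture}
Let $x,y\in k$ with $x,y,xy\notin\{0,1\}$, and put
$$V_0(x,y)=[x]+[y]+\Big[\frac{1-x}{1-xy}\Big]+[1-xy]+\Big[\frac{1-y}{1-xy}\Big].$$
The other versions of the five term relation arise from $\pm V_0(x,y)$, for suitable $x$ and $y$, by repeatedly replacing a term $[w]$ with $-[1/w]$ or $-[1-w]$.

\begin{thm}\label{main}
For every version $V$ of the five term relation there are $f_j\in k(z)$ and $c_j\in\Q$ such that
$$\CS\big(I_{3,1}(V,z)\big)\eqs\sum_jc_j\,\CS\big(\Li_4(f_j)\big).$$
For $V=V_0(x,y)$ one needs at most $119$ terms.
\end{thm}

\begin{proof}
By Corollary~\ref{zagier} it suffices to treat $V_0$. Take $(a,b,c)=(1,xy,x)$ and put
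$$r=p_{ac}=\frac{x(1-y)}{1-xy},\qquad s=p_{ca}=\frac{1-xy}{1-y}.$$
Then $p_{ab}=r/(r-1)$ and $p_{ba}=1-s$, and the five arguments $w_i$ of $V_0$ are $c$, $q_c$, $1-r$, $1-b$ and $1/s$. Since $\rho_c=\ell_c+\ell_{q_c}+\ell_{r/(r-1)}+\ell_{1-s}-v-\ell_1-\ell_b$, we get
$$\sum_i\ell_{w_i}=\rho_c+E_1+E_2+E_3+2v,$$
where
\begin{align*}
E_1&=\ell_s+\ell_{1/s}-v,\\
E_2&=(\ell_b+\ell_{1-b})+(\ell_r+\ell_{1-r})-(\ell_s+\ell_{1-s}),\\
E_3&=\ell_1-\ell_r-\ell_{r/(r-1)}.
\end{align*}
Each $E_i$ is invariant under $\iota_i$. By Corollary~\ref{vanish}, Proposition~\ref{two} and \eqref{Mv}, the combination
\begin{equation}\label{T}
T=H+2\sum_{i=1}^3B_1^i(E_i)-8[z]
\end{equation}
satisfies $J(T)=2M_1\,d\big(\sum\ell_{w_i}\big)$. Proposition~\ref{transfer} now gives
\begin{equation}\label{final}
\CS\big(I_{3,1}(V_0(x,y),z)\big)\eqs\tfrac14\,\CS\big(\Li_4(T-T(\infty))\big),
\end{equation}
which proves the first assertion.

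\smallskip
It remains to count the arguments in \eqref{final}, which we may do up to inversion. Let $f_{\alpha,\beta,p}$ be the function of degree~1 with zero $\alpha$, pole $\beta$ and value 1 at $p$; exchanging $\alpha$ and $\beta$ inverts it. The arguments in $T$ fall into four classes.
\begin{enumerate}
\item[(i)] Functions of degree 2. There are four in each of $A_{ab},A_{bc},A_{ca}$ and three in each of $B_a,B_b,B_c$. The $E_i$ add three more, from the pairs $\{s,1/s\}$, $\{b,1-b\}$ and $\{r,1-r\}$; their other two pairs already occur in $B_a$. This makes 24.
\item[(ii)] The $f_{\alpha,\beta,p}$ with $p\in\{q_c,p_{ab},p_{ba}\}$ and $\alpha,\beta\in\{0,\infty,a,b\}$, and their images under cyclic permutation of $a,b,c$. This makes $3\cdot6\cdot3=54$.
\item[(iii)] The $f_{\alpha,\beta,p}$ with $p\in\{1/s,1-b,1-r\}$ and $\alpha,\beta\in\{0,\infty,1\}$. This makes 9.
\item[(iv)] Some $f_{\alpha,\beta,p}$ with $\alpha,\beta,p\in\{0,\infty,a,b,c\}$. From $A_{ab}$ we get $f_{b,a,p}$ for $p=0,\infty,c$, and from $B_a$ the three with $\{\alpha,\beta,p\}=\{0,\infty,a\}$, and likewise cyclically. The rest of \eqref{T} adds only $f_{1,0,b}$ and $f_{1,\infty,b}$. This makes 20.
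\end{enumerate}
The functions in (i) have a zero or a pole at $\infty$, so they do not contribute to $T(\infty)$. A value $f_{\alpha,\beta,p}(\infty)\neq0,1,\infty$ is a cross ratio of $\infty,\alpha,\beta,p$. A M\"obius transformation moves these four points into $\{0,\infty,a,b,c\}$: in (ii) use the Klein group, and in (iii) first apply $\iota_1$ or $\iota_2$. Five points have $5\cdot3=15$ cross ratios up to inversion. So there are at most
$$24+54+9+20+15=122$$
arguments in all.

Three of those in (ii) drop out. By \eqref{three}, a point $p\neq0,\infty$ of multiplicity one in $E$ contributes $[z/p]$ to $B^i_a(E)$ with coefficient $-3,-6,0$ for $i=1,2,3$. Hence $[z/q_a]$ cancels in $B_b-B_c$, and $[z/q_b]$ cancels in $B_a-B_c$. The term $[z/s]$ receives $-6$ from $B_a$, nothing from $B_c$, $-6$ from $E_1$ and $12$ from $E_2$. At most 119 terms remain.
\end{proof}

\begin{rem}
The divisor $\rho_c+v+\ell_1$ corresponds to the version
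$$[x]+[y]-[xy]+\Big[\frac{x(1-y)}{x-1}\Big]+\Big[\frac{y(1-x)}{y-1}\Big]$$
of the five term relation. For it one can take $H+2B_1^2(v+\ell_1)$ in place of $T$, and the same count gives at most $21+52+18+15=106$ terms.
\end{rem}

\section{Appendix}

We write out the combination $T$ of \eqref{T}. Nothing here is needed for the proof.

\subsection{The building blocks}
With $g=\frac{z-b}{z-a}$ and $t=\frac{c-b}{c-a}$ we have
\begin{align*}
A_{ab}={}&\Big[\frac{zg}{ct}\Big]+\Big[\frac{ctzg}{b^2}\Big]+\Big[\frac{cg}{tz}\Big]+\Big[\frac{a^2tg}{cz}\Big]\\
&-2\Big(\Big[\frac gt\Big]+\Big[\frac{atg}b\Big]+\Big[\frac{ag}c\Big]+\Big[\frac{cg}b\Big]-\Big[\frac{ag}b\Big]-[g]\Big).
\end{align*}
For $a=1$, let $R_i(w,z)=B_1^i(E)$, where $E$ is $(w)+(\iota_iw)$ minus the two points of $\{0,1,\infty\}$ exchanged by $\iota_i$. Then
\begin{align*}
R_1(w,z)&=-\Big[\frac{w(1-z)^2}{z(1-w)^2}\Big]-4[1-z]-4[\bar z]\\
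&\qquad+\sum_{p=w,\,1/w}\Big(4\Big[\frac{1-z}{1-p}\Big]+4\Big[\frac{\bar z}{\bar p}\Big]-3\Big[\frac zp\Big]\Big),\\
R_2(w,z)&=\Big[\frac{z(1-z)}{w(1-w)}\Big]+2[1-z]+6[z]\\
&\qquad+\sum_{p=w,\,1-w}\Big(-2\Big[\frac{1-z}{1-p}\Big]+\Big[\frac{\bar z}{\bar p}\Big]-6\Big[\frac zp\Big]\Big),\\
R_3(w,z)&=\Big[\frac{w^2(1-z)}{z^2(1-w)}\Big]+2[\bar z]
+\sum_{p=w,\,w/(w-1)}\Big(\Big[\frac{1-z}{1-p}\Big]-2\Big[\frac{\bar z}{\bar p}\Big]\Big).
\end{align*}
For general $a$, rescaling gives
$$B_a=R_1\Big(\frac{q_c}a,\frac za\Big)+R_2\Big(\frac{p_{ca}}a,\frac za\Big)+R_3\Big(\frac{p_{ac}}a,\frac za\Big).$$

\subsection{The $\Li_4$ expression for $I_{3,1}(V_0(x,y),z)$}
With $(a,b,c)=(1,xy,x)$, $r=\frac{x(1-y)}{1-xy}$ and $s=\frac{1-xy}{1-y}$, identity \eqref{final} holds for
\begin{align*}
T={}&B_a+B_b-B_c-A_{ab}+A_{bc}-A_{ca}\\
&+2\big(R_1(s,z)+R_2(xy,z)+R_2(r,z)-R_2(s,z)-R_3(r,z)\big)\\
&-4[1-z]-4[\bar z]-20[z].
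\end{align*}

\end{document}
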